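# The sharp Kakeya maximal inequality over ℤ/Nℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kakeya maximal inequality in $(\mathbb Z/N\mathbb Z)^n$ with constant $\prod_{p^k\|N}(1+k(1-1/p))^{n-1}$. For directions of the form $(1,u)$ this constant is exactly optimal, and we also find the exact operator norm at every exponent $1<s\le n$. For the full set of directions we determine the best constant up to a factor depending only on $n$, uniformly in $N$. It follows that the smallest Kakeya set in $(\mathbb Z/p^k\mathbb Z)^n$ has size $\asymp_n p^{kn}/k^{n-1}$. The proofs apply over every non-archimedean local field.

## 1. Introduction

Fix $n\ge2$ and put $d=n-1$. A *local ring* in this paper is a ring $\mathcal O/\pi^k\mathcal O$ with $k\ge1$. Here $\mathcal O$ is the ring of integers of a non-archimedean local field, $\pi$ is a uniformizer, and the residue field is $\mathbb F_q$. Throughout, $R$ is a finite product of local rings and $N=|R|$. The main example is $R=\mathbb Z/N\mathbb Z$.

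Let $\mathbb P=\mathbb P^d(R)$ be the set of directions, that is, unimodular vectors of $R^n$ modulo units. For $f:R^n\to\mathbb C$ put
$$f^*(u)=\max_{a\in R^n}\sum_{t\in R}|f(a+tu)|.$$
Let $K(R)$ be the least constant such that, for all $f$,
$$\mathbb E_{\omega\in\mathbb P}\,f^*(\omega)^n\le K(R)\sum_{x\in R^n}|f(x)|^n. \tag{1}$$
A set is *$(m,\epsilon)$-Kakeya* if, for at least an $\epsilon$ fraction of the directions, it contains $m$ points of a line in that direction. A *Kakeya set* is an $(N,1)$-Kakeya set.

### Previous results

**Maximal estimates.** Dhar [D1] proved the maximal conjecture of Hickman and Wright [HW] over $\mathbb Z/N\mathbb Z$. His main theorem is (1) for $\mathbb N$-valued $f$, with a constant that depends on $f$. For $N=p^k$ the constant is $(2\lceil\log_p(n\max f^*)\rceil)^n$. For general $N$ it is a product over the prime powers $p^k\|N$, in which the first factor depends on $f$ and each factor except the first and last is
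$$\big(2(k\log p+1)(k+\lceil\log_p n\rceil)\big)^n.$$
A rounding argument in [D3] removes the dependence on $f$. Applied to the prime power bound, it gives $K(\mathbb Z/p^k\mathbb Z)=O_n(k^n)$. For $\mathbb F_q[t]/(t^k)$, Salvatore [S] obtained $O_{n,q}(k^{n+2})$.

**Sets.** Following Dhar and Dvir [DD1] and Arsovski [A], Dhar [D2] proved that an $(m,\epsilon)$-Kakeya set in $(\mathbb Z/p^k\mathbb Z)^n$ has at least $\epsilon m^n(2(k+\lceil\log_pn\rceil))^{-n}$ points. For $p>n$ he obtained $\epsilon m^n(k+1)^{-n}(1+n/p)^{-n}$. The first bound is still the one used in the recent paper [L]. For $k=1+p+\dots+p^e$ and $p\ge3$, he constructed Kakeya sets of density at most $k^{-(n-1)}(1-1/p)^{-n}$. This leaves a gap of order $k$.

**Cases already understood.** For $n=2$, Córdoba's $L^2$ argument gives the right order; see [DH, HW]. Over $\mathbb F_q$, Bukh and Chao [BC] proved the density bound $(2-1/q)^{-(n-1)}$, improving [Dv, DKSS]. Inequality (1) over $\mathbb F_q$ is due to Ellenberg, Oberlin and Tao [EOT]. Dhar [D1] proved it with constant $(2-1/q)^n$, and remarked that the method of [BC] saves a further factor of 2.

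### New results

For a local ring put
$$\kappa=1+k\Big(1-\frac1q\Big),\qquad \theta=\frac{|\mathbb P|}{N^d}=1+\frac1q+\dots+\frac1{q^d},\qquad B=\big(1+(\kappa-1)\theta^{-1/d}\big)^d.$$

**Theorem 1.** *We have $K(R_1\times R_2)=K(R_1)K(R_2)$. If $R$ is local, then*
$$K(R)\le\kappa^{n-1}\qquad\text{and}\qquad B\le K(R)\le B\Big(1+\frac{C_n}{kq^2}\Big),$$
*where $C_n$ depends only on $n$. In particular, every $f:(\mathbb Z/N\mathbb Z)^n\to\mathbb C$ satisfies*
$$\mathbb E_{\omega\in\mathbb P}\,f^*(\omega)^n\le\prod_{p^k\|N}\Big(1+k\Big(1-\frac1p\Big)\Big)^{n-1}\sum_x|f(x)|^n,$$
*and, uniformly in $N$,*
$$K(\mathbb Z/N\mathbb Z)\asymp_n\prod_{p^k\|N}\Big(1+k\Big(1-\frac1p\Big)^{n/(n-1)}\Big)^{n-1}.$$

So the power of each $k$ drops to the optimal $n-1$. The factors $\log p$ and the dependence on $f$ disappear, and the constant is at most $\tau(N)^{n-1}$, where $\tau$ is the divisor function.

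For $n\ge3$ we do not decide whether $K(R)=B$ exactly. For directions in an affine chart we do find the exact constant.

**Theorem 2.** *Let $1<s\le n$. For every $R$ and every $f:R^n\to\mathbb C$,*
$$\mathbb E_{u\in R^d}\,f^*(1,u)^s\le\Big(\sum_{t\in R}|tR|^{-\frac{n-1}{s-1}}\Big)^{s-1}\sum_x|f(x)|^s, \tag{2}$$
*and equality holds for some $f\ne0$. The inequality also holds with the left side replaced by $\mathbb E_{\omega\in\mathbb P}f^*(\omega)^s$.*

For $\mathbb Z/N\mathbb Z$ the sum over $t$ equals $\sum_{e\mid N}\varphi(e)e^{-(n-1)/(s-1)}$. Hence the best constant in (2) is bounded independently of $N$ if and only if $s<(n+1)/2$.

**Theorem 3.** *Let $R$ be local.*

*(a) For every integer $1\le m\le N$, an $(m,\epsilon)$-Kakeya set $S\subseteq R^n$ satisfies*
$$|S|\ge\frac{\epsilon\, m^n}{\big(1+(1-1/q)\lceil\log_qm\rceil\big)^{n-1}}.$$

*(b) Put $\Delta=\theta N^n(\kappa+1/q)^{-(n-1)}$. The minimum size of a Kakeya set in $R^n$ lies between $\Delta$ and $2^{n-1}\Delta$. If $k=1+q+\dots+q^e$ with $e\ge1$, it lies between $\Delta$ and $(1+q^{-e})^{n-1}\Delta$.*

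The bound in (a) does not depend on $k$. Part (b) gives the order $N^n/k^{n-1}$ for all $q$ and $k$, and an asymptotic formula along Dhar's sequence of exponents. The new content of (b) is the lower bound. The upper bounds adapt known constructions.

### Method and credits

We follow Arsovski [A] in placing $R^n$ on torsion points and then reducing modulo the maximal ideal. Lubin–Tate groups were brought to this problem by Salvatore [S]. Multiplicities come from [DKSS], and multiplicities proportional to $f$ from [D1].

The argument of [D1, D2] loses a logarithm of the multiplicity, so the multiplicity must be kept small there. We keep the information transverse to each line, encoded as a valuation. This lets the multiplicity tend to infinity without loss. We then count conditions in a Newton basis in which one coordinate plays a special role, as it does in [BC] over fields.

## 2. An interpolation lemma

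In Sections 2 and 3, $R=\mathcal O/\pi^k$ is local and $\mathbb F=\mathbb F_q$. We write $\operatorname{val}$ for the $\pi$-adic valuation and $\operatorname{ord}$ for the order in a variable $z$.

We use the following standard facts from Lubin–Tate theory [LT].

* There is a commutative formal group law $X\oplus Y=X+Y+\cdots\in\mathcal O[[X,Y]]$ with endomorphisms $[a](X)=aX+\cdots\in\mathcal O[[X]]$, for $a\in\mathcal O$, such that
$$[1](X)=X,\quad [a+b]=[a]\oplus[b],\quad [ab]=[a]\circ[b],\quad [\pi](X)\equiv X^q \pmod\pi.$$
* There is a finite totally ramified extension, with ring of integers $\mathcal O'$, whose maximal ideal contains distinct elements $\lambda_t$ $(t\in R)$ with $\lambda_t\oplus\lambda_{t'}=\lambda_{t+t'}$ and $[a](\lambda_t)=\lambda_{at}$.

For $\mathbb Z/p^k\mathbb Z$ these are explicit. Take $X\oplus Y=(1+X)(1+Y)-1$, $[a](X)=(1+X)^a-1$ and $\lambda_t=\zeta^t-1$, where $\zeta$ is a primitive $p^k$-th root of unity.

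We use the same symbols for the reductions of these series to $\mathbb F$. Over $\mathbb F$ we have $\operatorname{ord}[a](z)=q^{\operatorname{val}a}$. Since $(X\oplus Y)-X$ is $Y$ times a unit, it follows that
$$\operatorname{ord}\big([a](z)-[b](z)\big)=q^{\operatorname{val}(a-b)}. \tag{3}$$

Let $\mathcal S=\mathbb F[[X_0,\dots,X_d]]$, with maximal ideal $\mathfrak m$. For $u\in\mathcal O^n$, $1\le m\le N$ and $F\in\mathcal S$ define
$$v_{u,m}(F)=\operatorname{ord}F\big([u_0](z)+z^mY_0,\ \dots,\ [u_d](z)+z^mY_d\big).$$
The $Y_j$ are indeterminates, and the order is taken in the domain $\mathbb F[Y_0,\dots,Y_d][[z]]$. Thus $v_{u,m}$ is additive on products, and its value on a sum is at least the minimum of its values on the terms.

For $\mu:R^n\to\mathbb Z_{\ge0}$, let $V(\mu)$ be the subspace of all $F\in\mathcal S$ such that
$$v_{u,|T|}(F)\ge\sum_{t\in T}\mu(a+tu)\qquad\text{for all }a\in R^n,\ u\in\mathcal O^n,\ \emptyset\ne T\subseteq R.$$

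**Lemma 4.** $\operatorname{codim}V(\mu)\le\sum_{x\in R^n}\binom{\mu(x)+d}{n}$.

*Proof.* Take any $F_1,\dots,F_r\in\mathcal S$ with $r$ larger than the right side. We show that some nontrivial linear combination of them lies in $V(\mu)$.

Lift each $F_i$ to $\tilde F_i\in\mathcal O'[[X_0,\dots,X_d]]$. Since $\mathcal O'$ is complete, every series in this ring can be re-expanded about $(\lambda_{x_0},\dots,\lambda_{x_d})$. So the condition
$$\tilde F=\sum_i c_i\tilde F_i\in(X_0-\lambda_{x_0},\dots,X_d-\lambda_{x_d})^{\mu(x)}$$
amounts to $\binom{\mu(x)+d}{n}$ homogeneous linear equations in the $c_i\in\mathcal O'$. The equations for all $x\in R^n$ have a common nonzero solution. Scale it so that all $c_i$ are integral and one is a unit. The reduction $F\in\mathcal S$ of $\tilde F$ is then a nontrivial combination of the $F_i$.

Given $a,u,T$, put $g(z)=\prod_{t\in T}(z-\lambda_t)$ and
$$\Phi_j=\big(\lambda_{a_j}\oplus[u_j](z)\big)+g(z)Y_j .$$
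These elements lie in the maximal ideal of $\mathcal O'[[z,Y]]$, so $\tilde F(\Phi)$ is defined. For $t\in T$, each $\Phi_j-\lambda_{a_j+tu_j}$ is divisible by $z-\lambda_t$. Hence $(z-\lambda_t)^{\mu(a+tu)}$ divides $\tilde F(\Phi)$.

The elements $z-\lambda_t$ are pairwise non-associate primes, since the quotient by each is the domain $\mathcal O'[[Y]]$ and the $\lambda_t$ are distinct. Therefore $\prod_{t\in T}(z-\lambda_t)^{\mu(a+tu)}$ divides $\tilde F(\Phi)$.

Now reduce modulo the maximal ideal of $\mathcal O'$. Every $\lambda_t$ becomes $0$, and $\Phi_j$ becomes $[u_j](z)+z^{|T|}Y_j$. This gives $v_{u,|T|}(F)\ge\sum_{t\in T}\mu(a+tu)$. ∎

## 3. The key inequality

For $1\le i\le N$ put
$$l(i)=\lceil\log_qi\rceil,\qquad b_i=q^{-l(i)},\qquad \kappa_m=b_1+\dots+b_m,\qquad\kappa_0=0.$$
For $0\le l\le k$, exactly $q^l$ elements $t\in R$ have $|tR|\le q^l$. So $b_1,\dots,b_N$ are the numbers $1/|tR|$ in decreasing order. Also $\kappa_{q^l}=1+l(1-1/q)$, and in particular $\kappa_N=\kappa$. For $c\in\mathcal O$ we have
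$$\min(q^{\operatorname{val}c},m)=\#\{1\le i\le m:\ \pi^{l(i)}\mid c\}. \tag{4}$$

Fix *digits* $\sigma_0=0,\sigma_1,\dots,\sigma_{q-1}\in\mathcal O$ representing the classes modulo $\pi$. For an integer $a\ge0$ with base $q$ expansion $\sum a_jq^j$, put $\xi_a=\sum\sigma_{a_j}\pi^j$. Then $\xi_a\equiv\xi_{a'}\pmod{\pi^l}$ if and only if $a\equiv a'\pmod{q^l}$. This is the standard $P$-ordering of $\mathcal O$ in the sense of [Bh]. For $\mathbb Z_p$ one can take $\xi_a=a$.

For $\alpha\in\mathbb Z_{\ge0}^d$ put $\xi_\alpha=(\xi_{\alpha_1},\dots,\xi_{\alpha_d})$ and
$$P_\alpha=\prod_{j=1}^d\ \prod_{0\le a<\alpha_j}\big(X_j-[\xi_a](X_0)\big)\in\mathfrak m^{|\alpha|},\qquad \nu_m(\alpha)=\sum_{j=1}^d\sum_{i=1}^m\lfloor\alpha_jb_i\rfloor\le\kappa_m|\alpha|.$$
The $P_\alpha$ form a basis of $\mathbb F[[X_0]][X_1,\dots,X_d]$ over $\mathbb F[[X_0]]$.

For $u\in\mathcal O^d$ let
$$w_{u,m}(F)=\operatorname{ord}F\big(z,\ [u_1](z)+z^mY_1,\ \dots,\ [u_d](z)+z^mY_d\big).$$
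This is the substitution defining $v_{(1,u),m}$ with $Y_0=0$, so $w_{u,m}\ge v_{(1,u),m}$. By (3) and (4),
$$w_{u,m}(P_\alpha)=\sum_{j=1}^d\sum_{i=1}^m\#\{0\le a<\alpha_j:\ \xi_a\equiv u_j \bmod \pi^{l(i)}\}\ \ge\ \nu_m(\alpha). \tag{5}$$
Equality holds when $u=\xi_\alpha$.

**Lemma 5.** *Let $F=\sum_\beta c_\beta(X_0)P_\beta$ be a nonzero finite sum, and let $\alpha$ be the lexicographically least index with $c_\alpha\ne0$. Then, for every $1\le m\le N$,*
$$w_{\xi_\alpha,m}(F)\le\operatorname{ord}c_\alpha(z)+\nu_m(\alpha).$$

*Proof.* Let $u=\xi_\alpha$ and $p_{j,r}=\prod_{a<r}\big([u_j](z)+z^mY_j-[\xi_a](z)\big)$. The factor with $a=\alpha_j$ is $z^mY_j$. So $Y_jp_{j,\alpha_j}$ divides $p_{j,r}$ whenever $r>\alpha_j$. For $0\le j\le d$ put
$$F_j=\sum_{\beta:\ \beta_1=\alpha_1,\dots,\beta_j=\alpha_j}c_\beta(z)\prod_{i>j}p_{i,\beta_i}.$$
Then $\operatorname{ord}F_0=w_{u,m}(F)$ and $F_d=c_\alpha(z)$.

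By the minimality of $\alpha$, every nonzero term of $F_{j-1}$ has $\beta_j\ge\alpha_j$. Hence $F_{j-1}=p_{j,\alpha_j}(F_j+Y_jU_j)$ for some series $U_j$. Since $F_j$ does not involve $Y_j$, we get
$$\operatorname{ord}F_{j-1}\le\operatorname{ord}p_{j,\alpha_j}+\operatorname{ord}F_j.$$
Combine these inequalities and use the equality case of (5). ∎

**Proposition 6.** *For each $u\in R^d$ let $Q_u$ be a subset of a line with direction $(1,u)$. Then every $f:R^n\to[0,\infty)$ satisfies*
$$\mathbb E_{u\in R^d}\ \frac{\big(\sum_{x\in Q_u}f(x)\big)^n}{\kappa_{|Q_u|}^{\,d}}\le\sum_xf(x)^n,$$
*where terms with $Q_u=\emptyset$ count as $0$.*

*Proof.* By homogeneity and continuity we may assume that $f$ is integer-valued. Put $m_u=|Q_u|$ and $S_u=\sum_{x\in Q_u}f(x)$. Let $L$ be a large integer.

Let $\mathcal I$ be the set of pairs $(i,\alpha)\in\mathbb Z_{\ge0}\times\mathbb Z_{\ge0}^d$ such that
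$$i+\kappa_{m_u}|\alpha|<LS_u,\qquad\text{where }u=\xi_\alpha\bmod\pi^k.$$
The $\alpha$ belonging to a given $u$ form one residue class modulo $N$. Counting lattice points in a simplex gives
$$|\mathcal I|=\frac{L^n}{n!}\,\mathbb E_u\frac{S_u^n}{\kappa_{m_u}^d}+o(L^n)\qquad(L\to\infty).$$

Let $F$ be a nontrivial linear combination of the $X_0^iP_\alpha$ with $(i,\alpha)\in\mathcal I$. Take the least $\alpha$ that occurs, and the least $i$ that occurs with it. Put $u=\xi_\alpha\bmod\pi^k$. Then $m_u\ge1$, and Lemma 5 gives
$$v_{(1,\xi_\alpha),m_u}(F)\le i+\kappa_{m_u}|\alpha|<LS_u.$$
So $F\notin V(Lf)$. By Lemma 4,
$$|\mathcal I|\le\operatorname{codim}V(Lf)\le\frac{L^n}{n!}\sum_xf(x)^n+o(L^n).$$
Let $L\to\infty$. ∎

## 4. Proofs of Theorems 2 and 3(a)

We may assume that $f\ge0$. We begin with two reductions.

**Products.** Let $R=R_1\times R_2$. Lines and directions over $R$ are products of lines and directions over the factors. Put $g_{u_2}(x_1)=f(x_1,\cdot)^*(u_2)$. Then
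$$f^*(u_1,u_2)\le g_{u_2}^*(u_1).$$
Apply the inequality for $R_1$ to each $g_{u_2}$, and then the inequality for $R_2$ to each $f(x_1,\cdot)$. This shows that the best constants in (1) and (2) are submultiplicative. Product functions show that they are multiplicative. The sum $\sum_t|tR|^{-\gamma}$ is also multiplicative. So we may assume that $R$ is local.

**Averaging.** The group $GL_n(R)$ acts transitively on $\mathbb P$, and $(f\circ g)^*(u)=f^*(gu)$. Applying (2) to $f\circ g$ and averaging over $g$ gives the last sentence of Theorem 2.

**Proof of (2).** Put $\gamma=d/(s-1)\ge1$ and $Z=\sum_t|tR|^{-\gamma}=\sum_ib_i^\gamma$. Let $L_u$ be a line attaining $f^*(1,u)$. If $s=n$, then $Z=\kappa$, and (2) is Proposition 6 with $Q_u=L_u$.

Suppose $s<n$, so that $\gamma>1$. Put $\psi=f^{1/\gamma}$, and note that $f^s=\psi^n\psi^{\gamma-1}$. For $y>0$ let
$$\Omega_y=\{x:\psi(x)^{\gamma-1}>y\},\qquad m_u(y)=|L_u\cap\Omega_y|,\qquad S_u(y)=\sum_{x\in L_u\cap\Omega_y}\psi(x).$$
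Apply Proposition 6 to $\psi1_{\Omega_y}$ with $Q_u=L_u\cap\Omega_y$. Integrating in $y$ and using Hölder's inequality gives
$$\sum_xf(x)^s\ \ge\ \mathbb E_u\int_0^\infty\frac{S_u(y)^n}{\kappa_{m_u(y)}^d}\,dy\ \ge\ \mathbb E_u\frac{\big(\int_0^\infty S_u(y)\,dy\big)^n}{\big(\int_0^\infty\kappa_{m_u(y)}\,dy\big)^d}. \tag{6}$$
(We assume $f\neq0$, so the denominators are positive.) The integral in the numerator is $\sum_{L_u}\psi^\gamma=f^*(1,u)$. If $\psi_1\ge\dots\ge\psi_N$ are the values of $\psi$ on $L_u$, then Hölder's inequality gives
$$\int_0^\infty\kappa_{m_u(y)}\,dy=\sum_ib_i\psi_i^{\gamma-1}\le Z^{1/\gamma}f^*(1,u)^{1-1/\gamma}.$$
Since $d/\gamma=s-1$, the right side of (6) is at least $Z^{-(s-1)}\,\mathbb E_uf^*(1,u)^s$. This proves (2).

**Equality.** For $(t,x')\in R\times R^d$, let $f(t,x')=|tR|^{-\gamma}$ if $x'\in(tR)^d$, and $0$ otherwise. The lines through the origin show that $f^*(1,u)\ge Z$ for all $u$. Also $\sum f^s=\sum_t|tR|^{d-\gamma s}=Z$. So equality holds in (2). ∎

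**Proof of Theorem 3(a).** By averaging over $GL_n(R)$, we may assume that for at least an $\epsilon$ fraction of $u\in R^d$ there is an $m$-element set $Q_u\subseteq S$ on a line with direction $(1,u)$. Take $Q_u=\emptyset$ for the other $u$. Proposition 6 with $f=1_S$ gives $|S|\ge\epsilon m^n/\kappa_m^d$. Finally, $\kappa_m\le1+(1-1/q)\lceil\log_qm\rceil$. ∎

## 5. All directions: proof of Theorem 1

Section 4 proves that $K$ is multiplicative and that $K(R)\le\kappa^d$ for local $R$. It remains to compare $K(R)$ with $B$. Let $R$ be local. We will prove
$$\frac1{K(R)}\ \ge\ \Xi:=\frac{\theta}{(\kappa+1/q)^d}+\frac1{\kappa^n}\Big(1-\frac{\theta}{(1+1/q)^d}\Big). \tag{7}$$
The second term is nonnegative, because $\theta\le(1+1/q)^d$.

Write $v_u=v_{u,N}$. For $\omega\in\mathbb P$ and an integer $M\ge0$, put
$$I_\omega(M)=\{F\in\mathcal S:\ v_u(F)\ge M\text{ for every }u\in\mathcal O^n\text{ representing }\omega\}.$$
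Let $J(M)=\bigcap_\omega I_\omega(M)$ and $\rho(M)=\operatorname{codim}J(M)$. All these spaces contain $\mathfrak m^M$, so they have finite codimension.

The next lemma is the random rotation argument of [D1, DD2], adapted to these spaces.

**Lemma 7.** *For any integers $M_\omega\ge0$, we have $\operatorname{codim}\bigcap_\omega I_\omega(M_\omega)\ge\mathbb E_\omega\,\rho(M_\omega)$.*

*Proof.* For $g\in GL_n(\mathcal O)$ define $[g](X)_i=\bigoplus_j[g_{ij}](X_j)$. The map $F\mapsto F\circ[g]$ is an automorphism of $\mathcal S$. In vector notation,
$$[g]\big([u](z)+z^NY\big)=[gu](z)+z^NY'$$
for some $Y'$ with entries in $\mathbb F[Y][[z]]$. Substituting $Y'$ for $Y$ cannot lower the order in $z$, so $v_u(F\circ[g])\ge v_{gu}(F)$. The same argument for $g^{-1}$ gives equality. Hence the codimension of $\bigcap_\omega I_\omega(M_{g\omega})$ does not depend on $g$.

In the dual space of $\mathcal S$ we have $J(j)^\perp=\sum_\omega I_\omega(j)^\perp$, and these spaces increase with $j$. So we can choose disjoint sets $\Gamma_1,\Gamma_2,\dots$ of functionals with two properties:

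* $\Gamma_1\cup\dots\cup\Gamma_j$ is a basis of $J(j)^\perp$;
* each $\phi\in\Gamma_j$ lies in $I_{\omega(\phi)}(j)^\perp$ for some direction $\omega(\phi)$.

A functional $\phi\in\Gamma_j$ annihilates $\bigcap_\omega I_\omega(M_{g\omega})$ whenever $M_{g\omega(\phi)}\ge j$. For Haar-random $g$, the direction $g\omega(\phi)$ is uniform. So the codimension is at least
$$\sum_{j\ge1}|\Gamma_j|\Pr_\omega(M_\omega\ge j)=\mathbb E_\omega\,\rho(M_\omega).\qquad∎$$

**Lemma 8.** *As $M\to\infty$ with $R$ and $n$ fixed, $\rho(M)\ge(\Xi-o(1))M^n/n!$.*

*Proof.* Put $D=\lceil M/\kappa\rceil\le M$.

*Step 1: $J(M)\subseteq\mathfrak m^D$.* Let $F\in J(M)$. After changing $F$ by an element of $\mathfrak m^M$, we may assume that it is a finite linear combination of the $X_0^iP_\alpha$. Let $F'$ be the sum of its terms with $i+\nu_N(\alpha)<M$.

For every $u\in\mathcal O^d$ we have $w_{u,N}(F)\ge M$, and (5) gives $w_{u,N}(F-F')\ge M$. So $w_{u,N}(F')\ge M$ for every $u$, and Lemma 5 forces $F'=0$. The remaining terms satisfy $\kappa(i+|\alpha|)\ge M$, so they lie in $\mathfrak m^D$.

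*Step 2: test functions.* For each $\omega$, fix a representative $u\in\mathcal O^n$ and an index $i$ with $u_i=1$. For $j\ne i$, choose a set $\Pi_j\subset\mathcal O^2$ of representatives of $\mathbb P^1(R)$ that contains $(-u_j,1)$. It has $N_1=N(1+1/q)$ elements. Define
$$G_j=\prod_{(a,b)\in\Pi_j}\big([a](X_i)\oplus[b](X_j)\big),\qquad \ell_j=[-u_j](X_i)\oplus X_j,\qquad H_j=G_j/\ell_j.$$

Let $u'\in\mathcal O^n$. The substitution defining $v_{u'}$ sends the factor indexed by $(a,b)$ to
$$[au_i'+bu_j'](z)+z^N(aY_i+bY_j)\pmod{z^{N+1}}. \tag{8}$$
Since $(a,b)\not\equiv(0,0)\pmod\pi$, the order of this factor is $\min(q^{\operatorname{val}(au_i'+bu_j')},N)$.

Suppose first that $(u_i',u_j')=(1,0)$. By (4), the points $(a:1)$ contribute $\sum_{r\le N}Nb_r=N\kappa$ to $v_{u'}(G_j)$. The other $N/q$ points of $\mathbb P^1(R)$ contribute $1$ each. So $v_{u'}(G_j)$ equals
$$\Lambda:=N(\kappa+1/q).$$
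By $GL_2$-invariance of the sum over $\mathbb P^1(R)$, the same holds whenever $(u_i',u_j')$ is unimodular. Every pair is a multiple of a unimodular pair, so $v_{u'}(G_j)\ge\Lambda$ for all $u'$.

We always have $v_{u'}(\ell_j)\le N$, with equality for $u'=u$. If $u'$ represents a direction other than $\omega$, then $u_j'-u_ju_i'\not\equiv0\pmod{\pi^k}$ for some $j$. For that $j$ we have $v_{u'}(\ell_j)<N$.

For $r\ge0$ and $\beta=(\beta_j)_{j\ne i}\in\mathbb Z_{\ge0}^d$, put
$$F_{\omega,r,\beta}=X_i^r\prod_{j\ne i}H_jG_j^{\beta_j}\ \in\ \mathfrak m^{r+N_1|\beta|}.$$
Call $W=r+\Lambda|\beta|+d(\Lambda-N)$ its *weight*. The facts above show that
$$v_u(F_{\omega,r,\beta})=W,\qquad v_{u'}(F_{\omega,r,\beta})>W\quad\text{if $u'$ represents another direction.} \tag{9}$$
At $u$, every factor of $H_j$ has order less than $N$, so its leading coefficient is a nonzero constant. By (8), the leading coefficient of $F_{\omega,r,\beta}$ at $u$ is therefore a nonzero constant times $\prod_{j\ne i}(Y_j-u_jY_i)^{\beta_j}$. For distinct $\beta$ these polynomials are linearly independent.

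*Step 3: the test functions of weight less than $M$ are independent modulo $J(M)$.* Take a nontrivial combination $F$ of them. Let $W$ be the least weight that occurs, and let $\omega$ be a direction at which it occurs, with chosen representative $u$.

By (9), only the terms with direction $\omega$ and weight $W$ contribute to the coefficient of $z^W$ at $u$. These terms have distinct $\beta$, so they do not cancel. Thus $v_u(F)=W<M$, and $F\notin J(M)$.

*Step 4: counting.* By Step 1, $\rho(M)=\dim\mathcal S/\mathfrak m^D+\dim\mathfrak m^D/J(M)$. Take the test functions of weight less than $M$ and discard those with $r+N_1|\beta|<D$. The rest lie in $\mathfrak m^D$. By Step 3 and a lattice point count,
$$n!\,\rho(M)\ge D^n+\theta N^d\Big(\frac{M^n}{\Lambda^d}-\frac{D^n}{N_1^d}\Big)-o(M^n)=(\Xi-o(1))M^n.\qquad∎$$

**Proof of (7).** Let $f\ge0$ be integer-valued. Then $V(Lf)\subseteq\bigcap_\omega I_\omega(Lf^*(\omega))$. Lemmas 4 and 7 give
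$$\sum_x\binom{Lf(x)+d}{n}\ge\mathbb E_\omega\,\rho(Lf^*(\omega)).$$
Let $L\to\infty$ and use Lemma 8. This gives $\sum f^n\ge\Xi\,\mathbb E_\omega f^*(\omega)^n$. Homogeneity and continuity extend the inequality to all $f\geq 0$.

**The lower bound $K(R)\ge B$.** Let $h(x)$ be the fraction of the lines through the origin that contain $x$. Then $h(0)=1$.

For $1\le l\le k$, the points with $|Rx|=q^l$ form a single $GL_n(R)$-orbit of size $q^{ln}(1-q^{-n})$. Each line through the origin contains $q^l(1-1/q)$ of them. So $h=\theta^{-1}q^{-ld}$ on this orbit, and
$$\sum_xh(x)^{n/d}=1+k(1-1/q)\theta^{-1/d}=B^{1/d}.$$
Take $f=h^{1/d}$. Then $\sum f^n=B^{1/d}$ and $\mathbb E_\omega f^*(\omega)\ge\sum fh=B^{1/d}$. Jensen's inequality gives $K(R)\ge B$.

**Comparing the two bounds.** Put $x=1/q$, $y=1/\kappa$ and $\eta=\theta^{1/d}-1=x/d+O_n(x^2)$. Then $B=(\kappa+\eta)^d/\theta$, so
$$B\,\Xi=\Big(\frac{1+y\eta}{1+xy}\Big)^d+y(1+y\eta)^d\big(\theta^{-1}-(1+x)^{-d}\big).$$
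The first term is $1-(d-1)xy+O_n(x^2y)$. The second is $(d-1)xy+O_n(x^2y)$. Hence $B\Xi=1+O_n(x^2y)$. We also have $B\Xi\ge(2/3)^d$ and $y\le2/k$. Therefore
$$K(R)\le\Xi^{-1}\le B\Big(1+\frac{C_n}{kq^2}\Big).$$

Finally, $\theta=(1-q^{-n})/(1-1/q)$. So the ratio of $B$ to $(1+k(1-1/q)^{n/d})^d$ lies between $1$ and $(1-q^{-n})^{-1}$. The product $\prod_p(1+C_np^{-2})(1-p^{-n})^{-1}$ converges, and the estimate for $K(\mathbb Z/N\mathbb Z)$ follows. This completes the proof of Theorem 1. ∎

## 6. Kakeya sets: proof of Theorem 3(b)

Applying (7) to the indicator function of a Kakeya set $S$ gives $|S|\ge\Xi N^n\ge\Delta$.

For the upper bounds, given a map $\phi:\mathcal O\to\mathcal O$, put
$$Z_\phi^{l}(t)=\{tu+\phi(u)\bmod\pi^l:\ u\in\mathcal O\}.$$
This set depends only on $t\bmod\pi^l$. Given maps $\phi_0,\dots,\phi_d$ and an index $0\le i\le d$, let
$$S_i=\big\{x\in R^n:\ x_j\in\pi Z_{\phi_j}^{k-1}(x_i)\text{ for }j<i,\quad x_j\in Z_{\phi_j}^{k}(x_i)\text{ for }j>i\big\}.$$
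The set $S_i$ contains a line in every direction of the form $(\pi u_0,\dots,\pi u_{i-1},1,u_{i+1},\dots,u_d)$. So $S=\bigcup_iS_i$ is a Kakeya set.

In the rest of this section, $u=\sum_{j\ge0}u_j\pi^j$ denotes the digit expansion of $u\in\mathcal O$.

**Arbitrary $k$.** We use a random construction in the spirit of Caruso [C]. Let $\phi(u)=\sum_j\chi(u_0,\dots,u_j)\pi^j$, where the $\chi(u_0,\dots,u_j)$ are independent uniform digits.

Let $y_l$ be the probability that a given residue lies in $Z^l_\phi(t)$. Writing $u=u_0+\pi u'$, we have
$$tu+\phi(u)=tu_0+\chi(u_0)+\pi\big(tu'+\phi^{(u_0)}(u')\big),$$
where the $\phi^{(u_0)}$ are independent copies of $\phi$. By induction, $y_l$ depends only on $l$, with $y_0=1$ and $y_{l+1}=1-(1-y_l/q)^q$.

Put $c=1-y_l/q$. By concavity of $i\mapsto1-c^i$,
$$\frac1{y_{l+1}}-\frac1{y_l}=\frac1q\sum_{i=0}^{q-1}\frac{1-c^i}{1-c^q}\ge\frac1q\sum_{i=0}^{q-1}\frac iq=\frac12\Big(1-\frac1q\Big).$$
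So $y_k\le y_{k-1}\le2/(\kappa+1/q)$. Taking $\phi_0,\dots,\phi_d$ to be independent copies of $\phi$ gives
$$\mathbb E|S|\le\sum_{i=0}^dq^{-i}N^n\Big(\frac2{\kappa+1/q}\Big)^d=2^d\Delta.$$

**The case $k=1+q+\dots+q^e$.** We use a digit construction of the kind in [HW, D2]. List representatives $t_1,\dots,t_{q^e}$ of $\mathcal O/\pi^e$ so that, for each $l\le e$, every class modulo $\pi^l$ occupies an interval of the list. Put
$$m_1=e,\qquad m_{r+1}=m_r+e-\operatorname{val}(t_{r+1}-t_r).$$
The class modulo $\pi^l$ changes $q^l-1$ times along the list. Hence $m_{q^e}=e+\sum_{l=1}^e(q^l-1)=k-1$.

For $j\ge0$, let $c_j=t_{r'}$, where $r'$ is the largest index with $m_{r'}\le j+e$. Define $\phi(u)=-\sum_ju_j\pi^jc_j$, so that
$$tu+\phi(u)=\sum_ju_j\pi^j(t-c_j).$$

Suppose that $t\equiv t_r\pmod{\pi^e}$ and $j\ge m_r-e$. Then $c_j=t_{r'}$ with $r'\ge r$, and
$$\operatorname{val}(t-c_j)\ge e-(m_{r'}-m_r)\ge m_r-j.$$
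So $tu+\phi(u)\bmod\pi^{m_r}$ depends only on the first $m_r-e$ digits of $u$. It follows that $|Z_\phi^l(t)|\le q^{l-e}$ for all $t$ and all $l\ge k-1$.

Take every $\phi_j$ equal to $\phi$. Then $|S|\le\theta N^nq^{-ed}$. For this $k$ we have $\kappa+1/q=q^e+1$, so $|S|\le(1+q^{-e})^d\Delta$. ∎
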